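\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Ill-posedness of the dusty gas equations]{On the ill-posedness and generic non-solvability of the inviscid dusty gas equations}
\author{Claude}
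\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model in which a pressureless cloud of particles is coupled by drag to an inviscid fluid, either isothermal or incompressible. We prove that on the three-dimensional torus a generic datum of high Sobolev regularity has no solution of the same regularity, on any time interval. On an open set of data that accumulates at every uniform equilibrium, a fixed loss of derivatives does not restore solvability, and the problem is ill-posed in the sense of Hadamard. Unique local solutions do exist in the Gevrey class of index $3$ for a gas, and of index $4$ for an incompressible fluid.
\end{abstract}

\maketitle

\section{Introduction}

A dilute suspension of heavy particles in a fluid is classically described in one of two ways. Either the particles have a distribution of velocities, which obeys a Vlasov equation, or they form a second fluid, with one velocity at each point and no pressure. The second description is the dusty gas model of Saffman~\cite{Saffman} and Marble~\cite{Marble}. Its inviscid form is the standard model for dust in astrophysical gases, and in particular underlies the theory of the streaming instability in planet formation~\cite{YG,LP}. When the carrier fluid is viscous there is an extensive theory of strong solutions. To our knowledge it has remained undecided whether the inviscid equations can be solved in Sobolev spaces, even for a short time. We show that in three dimensions they generically cannot.

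The unknown is $U=(h,u,n,v)$, the domain is $\TT^3=(\mathbb R/2\pi\mathbb Z)^3$, and the equations are
\begin{equation}\label{eq:DG}
\begin{aligned}
&\mu(\partial_t h+u\cdot\nabla h)+\dv u=0,\\
&\partial_t u+u\cdot\nabla u+\nabla h=n e^{-\mu h}(v-u),\\
&\partial_t n+\dv(nv)=0,\\
&\partial_t v+v\cdot\nabla v=u-v .
\end{aligned}
\end{equation}
Here $u$ is the velocity of the fluid, $n>0$ and $v$ are the density and velocity of the particles, and time is measured in units of the stopping time. The constant $\mu\ge0$ is fixed. If $\mu>0$ the fluid is an isothermal gas with density $\rho=e^{\mu h}$ and sound speed $\mu^{-1/2}$. If $\mu=0$ it is incompressible, the datum is $(u_0,n_0,v_0)$ with $\dv u_0=0$, and $h$ always denotes the pressure
\begin{equation}\label{eq:pressure}
h=\Delta^{-1}\dv\big(n(v-u)-u\cdot\nabla u\big).
\end{equation}
We write $w=v-u$ for the drift and $m=n/\rho$ for the mass ratio. An \emph{equilibrium} is a constant state with $n>0$ and $w=0$.

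The difficulty is seen by counting derivatives. To bound $u$ in $H^s$ one needs $n\in H^s$, hence $\dv v\in H^s$, while the last equation only gives $v$ the regularity of $u$. Viscosity returns the missing derivative. This is what makes possible the results of Choi and Kwon~\cite{CK}, Choi and Jung~\cite{CJ}, Lemari\'e~\cite{Lemarie} and Danchin~\cite{Danchin}, and the general theory of Baradat, Ertzbischoff and Han-Kwan~\cite{BEH} likewise assumes that the force gains a derivative. A smooth distribution of particle velocities also removes the loss, and Baranger and Desvillettes~\cite{BD} constructed local classical solutions of the Vlasov--Euler system. The non-existence theorem of Li, Wang and Zhang~\cite{LWZ} concerns the viscous system and is due to vacuum, which plays no role here.

For \eqref{eq:DG} itself, the closest earlier results that we know are linear calculations about special steady states. Squire and Hopkins~\cite{SH} identified the resonant drag instability, in which a wave of the fluid travels at the speed of the particles. For sound waves its growth rate increases like $|k|^{1/3}$ with the wave number~\cite{HS}; see also~\cite{HP}. This requires a supersonic drift, held constant by an external force. In a non-uniform or unforced flow a wave typically passes through resonance instead of staying there. The resulting transient growth was studied for a sheared, settling suspension by Kasbaoui, Koch, Subramanian and Desjardins~\cite{KKSD}. None of these calculations decides the Cauchy problem for \eqref{eq:DG}.

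We begin with a positive result. By spreading the lost derivative over the equations, we prove local existence and uniqueness in the Gevrey class of index $3$ when $\mu>0$, and of index $4$ when $\mu=0$ (Theorem~\ref{thm:gevrey}).

In Sobolev spaces, ill-posedness is most often established in the form of an alternative: either solutions do not exist, or they do not depend on the data in a H\"older continuous way~\cite{Metivier,LNT}. Our main result, Theorem~\ref{thm:main}, shows that existence itself fails. For all large $s$, the data in $H^s$ that have a solution in $L^\infty(0,T;H^{s-1/50})$ for some $T>0$ form a meagre set. The same is true if $v_0$ is taken one derivative smoother than $n_0$, as the count above suggests, or smoother still. Moreover, there is an open set $\cO$ of data, accumulating at every equilibrium, in which a generic $H^s$ datum has no solution even in $H^{s-s/400}$. No existence theorem with a fixed loss of derivatives can therefore hold near an equilibrium. At smooth solutions issuing from $\cO$, the solution map also fails to be Lipschitz from any Sobolev space into $H^2$ (Theorem~\ref{thm:hadamard}). These results need no external force, and the drift may be arbitrarily small.

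The mechanism is the following. Consider a short wave carried by the particles, with wave vector $\lambda\xi(t)$, and let $a=\xi\cdot w$. The fluid sees this wave at frequency $\lambda a$, so when $a$ is small a modulation of $n$ drives a strong shear wave in the fluid. The drag passes the shear on to the particles, the gradient of $v$ turns it into a compression, and the compression feeds the modulation. Formally, the amplitude $f$ of the modulation obeys
\[
f'''\approx-\frac{2mQ}{a}\,f,\qquad Q=\xi\cdot(w\cdot\nabla)v .
\]
A double zero of $a$ costs a fraction of a derivative, and a zero of order four costs infinitely many. Since $a(0)=a'(0)=0$ are two linear conditions on $\xi(0)\in\mathbb R^3$, a double zero is always available. This is why non-existence is generic in the whole phase space.

Several of our tools are classical. We follow short waves along particle paths as in~\cite{FV,LH}, and we use asymptotic solutions near multiple characteristics in the spirit of Ivrii and Petkov~\cite{IP}. Testing a hypothetical solution against a wave packet was used to prove non-existence for Hall magnetohydrodynamics by Jeong and Oh~\cite{JO}. The use of Baire's theorem to make a loss of derivatives generic is discussed by Ghisi and Gobbino~\cite{GG}.

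The numerical constants in our statements have not been optimized. We do not prove that the Gevrey indices are sharp, and we do not decide whether some open set of $C^\infty$ data has smooth solutions.

\section{Local well-posedness in Gevrey classes}

Let $\kappa=1/3$ if $\mu>0$ and $\kappa=1/4$ if $\mu=0$. We use the norms of Foias and Temam~\cite{FT},
\[
\|f\|_{q,\theta}^2=\sum_{k\in\mathbb Z^3}\jb{k}^{2q}e^{2\theta\jb{k}^\kappa}|\hat f(k)|^2,\qquad \jb k=(1+|k|^2)^{1/2},
\]
with a radius $\theta$ that decreases in time, as in~\cite{LO}. The Gevrey class of index $1/\kappa$ consists of the functions with $\|f\|_{0,\theta}<\infty$ for some $\theta>0$.

\begin{theorem}[\bf Gevrey local well-posedness]\label{thm:gevrey}
Let $U_0$ belong to the Gevrey class of index $1/\kappa$. Then there are $T,\theta>0$ and a solution of \eqref{eq:DG} on $[0,T]$ with datum $U_0$ and $\sup_{t\le T}\|U(t)\|_{0,\theta}<\infty$. It is unique among the solutions that satisfy such a bound for some $\theta>0$.
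\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
We take $0\le\theta\le1$ and drop $\theta$ from the notation. For $q\ge3$ we have
\begin{align}
\|fg\|_q&\le C\big(\|f\|_2\|g\|_q+\|f\|_q\|g\|_2\big),\label{eq:product}\\
|\langle f\cdot\nabla g,g\rangle_q|&\le C\|f\|_q\|g\|_{q+\kappa/2}^2 .\label{eq:transport}
\end{align}
The first bound follows from $\jb k^\kappa\le\jb{k-l}^\kappa+\jb l^\kappa$ and Young's inequality. For the second, let $\Lambda$ be the multiplier with symbol $\jb k^qe^{\theta\jb k^\kappa}$. The term $\langle f\cdot\nabla\Lambda g,\Lambda g\rangle$ is integrated by parts. The commutator $[\Lambda,f\cdot\nabla]$ is bounded by Young's inequality and
\[
|\Lambda(k)-\Lambda(l)|\,|l|\le C
\begin{cases}
\jb{k-l}e^{\theta\jb{k-l}^\kappa}\jb k^{\kappa/2}\jb l^{\kappa/2}\Lambda(l),&|k-l|\le|l|/2,\\
\Lambda(k-l)\jb l e^{\theta\jb l^\kappa},&|k-l|>|l|/2,
\end{cases}
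\]
where the first case is the mean value theorem. By \eqref{eq:product} and the power series, $\|e^{-\mu h}\|_q$ is bounded in terms of $\mu\|h\|_q$.

Define
\[
E^2=\mu\|h\|_4^2+\|u\|_4^2+\|n\|_{4-\kappa}^2+\|v\|_{4+\kappa}^2+\|\dv v\|_{4-2\kappa}^2,
\]
where the last term is present only if $\mu=0$. Let $D$ be the same quantity with every index raised by $\kappa/2$. In both cases $\|\dv v\|_{4-3\kappa/2}\le CD$, because $5-3\kappa/2=4+3\kappa/2$ when $\kappa=1/3$.

We differentiate $E^2$ in time. The terms $\dv u$ and $\nabla h$ cancel. The transport terms are bounded by $C(E)D^2$, by \eqref{eq:transport}. Here and below $C(E)$ is an increasing function of $E$. For the remaining terms, \eqref{eq:product} gives
\begin{align*}
|\langle ne^{-\mu h}w,u\rangle_4|&\le\|ne^{-\mu h}w\|_{4-\kappa/2}\|u\|_{4+\kappa/2}\le C(E)D^2,\\
|\langle n\dv v,n\rangle_{4-\kappa}|&\le\|n\dv v\|_{4-3\kappa/2}\|n\|_{4-\kappa/2}\le CED^2,\\
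|\langle u,v\rangle_{4+\kappa}|&\le\|u\|_{4+\kappa/2}\|v\|_{4+3\kappa/2}\le D^2 .
\end{align*}
If $\mu=0$, the divergence of the last equation in \eqref{eq:DG} is $(\partial_t+v\cdot\nabla+1)\dv v=-\partial_iv_j\partial_jv_i$. Since $\kappa=1/4$,
\[
|\langle\partial_iv_j\partial_jv_i,\dv v\rangle_{4-2\kappa}|\le CE\|v\|_{5-5\kappa/2}\|\dv v\|_{4-3\kappa/2}\le CED^2 .
\]
Altogether,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}E^2\le\big(\dot\theta+C(E)\big)D^2 .
\end{equation}
The Fourier--Galerkin approximations satisfy the same inequality, since the truncation commutes with all the multipliers used. Choose $\theta_0\in(0,1]$ so that the initial value $E_0$ is finite, and let $\theta(t)=\theta_0-C(E_0+1)t$. Then $E\le E_0$ while $\theta\ge\theta_0/2$, and a subsequence of the approximations converges to a solution.

If two solutions are bounded in $\|\cdot\|_{0,\theta_1}$, they are bounded in $\|\cdot\|_{q,\theta_1/2}$ for every $q$. The same computation then gives \eqref{eq:energy} for their difference, with a constant in place of $C(E)$. This proves uniqueness.
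\end{proof}

\section{The linearized equations}

In this section we single out the data at which the two phases resonate, and we show that the equations linearized there lose derivatives.

\subsection{Resonant initial data}
We may write \eqref{eq:DG} as $\partial_tU=F(U)$, using \eqref{eq:pressure} when $\mu=0$. For $q\ge2$ the map $F:H^{q+1}\to H^q$ is smooth, with derivatives bounded on bounded sets. Differentiating in time gives
\begin{equation}\label{eq:Fi}
\partial_t^iU=F_i(U),\qquad F_i:H^{q+i}\to H^q,
\end{equation}
and the maps $F_i$ have the same properties. Thus a datum $U_0$ has formal time derivatives $F_i(U_0)$, whether or not it has a solution. We use them to define the vector fields
\[
w^{(j)}=\mathcal L^jw\big|_{t=0},\qquad \mathcal Lf=\partial_tf+v\cdot\nabla f-f\cdot\nabla v,\qquad 0\le j\le3 .
\]
The maps $U_0\mapsto w^{(j)}$ are smooth from $H^6$ to $H^3\subset C^1$. For $(x,\xi)\in\TT^3\times\mathbb S^2$ let
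\[
G(x,\xi)=\big(\xi\cdot w^{(j)}(x)\big)_{0\le j\le3}\in\mathbb R^4,\qquad Q(x,\xi)=\xi\cdot(w^{(0)}\cdot\nabla)v_0(x).
\]

\begin{definition}[\bf Resonant points]
A point $(x_*,\xi_*)$ at which $Q\ne0$ is \emph{$2$-resonant} if $\xi_*\cdot w^{(0)}=\xi_*\cdot w^{(1)}=0\ne\xi_*\cdot w^{(2)}$ at $x_*$. It is \emph{$4$-resonant} if $G(x_*,\xi_*)=0$. We denote by $\cO$ the set of data in $H^6$, with $n_0>0$, that have a $4$-resonant point at which $dG$ is surjective.
\end{definition}

By the implicit function theorem $\cO$ is open in $H^6$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}[\bf Abundance of resonant data]\label{prop:data}
Every smooth datum is a limit in $C^\infty$ of smooth data that have a $2$-resonant point. Every equilibrium is a limit in $C^\infty$ of trigonometric polynomials that belong to $\cO$.
\end{proposition}

\subsection{Loss of derivatives for the linearized equations}
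Let $U_0$ be smooth with $n_0>0$. Let $U$ be any smooth function on $[0,T]\times\TT^3$ with $\partial_t^iU(0)=F_i(U_0)$ for $0\le i\le3$; it need not solve \eqref{eq:DG}. Put
\[
D_u=\partial_t+u\cdot\nabla,\quad D_v=\partial_t+v\cdot\nabla,\quad A=(\partial_ju_i),\quad B=(\partial_jv_i),\quad\gamma=1-\dv v .
\]
The linearization of \eqref{eq:DG} at $U$ acts on $Z=(Z_h,Z_u,Z_n,Z_v)$ by
\[
LZ=\begin{pmatrix}
\mu D_uZ_h+\mu Z_u\cdot\nabla h+\dv Z_u\\
D_uZ_u+AZ_u+\nabla Z_h-\rho^{-1}Z_nw+\mu mZ_hw-m(Z_v-Z_u)\\
\partial_tZ_n+\dv(Z_nv+nZ_v)\\
D_vZ_v+BZ_v+Z_v-Z_u
\end{pmatrix}.
\]
Let $\langle f,g\rangle=\int f\cdot g\,dx$ and $JZ=(\mu Z_h,Z_u,Z_n,Z_v)$. Integration by parts gives
\begin{equation}\label{eq:duality}
\frac d{dt}\langle JZ,\Phi\rangle=\langle LZ,\Phi\rangle+\langle Z,L^\dagger\Phi\rangle,
\end{equation}
where
\[
L^\dagger\Phi=\begin{pmatrix}
\mu D_u\Phi_h+\mu\Phi_h\dv u+\dv\Phi_u-\mu m\,w\cdot\Phi_u\\
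D_u\Phi_u+(\dv u-m-A^T)\Phi_u+\nabla\Phi_h-\mu\Phi_h\nabla h+\Phi_v\\
D_v\Phi_n+\rho^{-1}w\cdot\Phi_u\\
D_v\Phi_v-(B^T+\gamma)\Phi_v+n\nabla\Phi_n+m\Phi_u
\end{pmatrix}.
\]

\begin{theorem}[\bf Wave packets at a resonant point]\label{thm:packet}
Suppose that $U_0$ has a $2$-resonant or a $4$-resonant point, and let $N\ge1$. For all large $\lambda$ there are a time $0<\tau\le\lambda^{-1/96}$, a smooth real function $f_\lambda$ on $\TT^3$, and a smooth complex function $\Phi$ on $[0,\tau]\times\TT^3$ such that, for every $r\ge0$,
\begin{gather}
\|f_\lambda\|_{H^r}\le C\lambda^r,\qquad|\langle f_\lambda,\Phi_n(0)\rangle|\ge c,\label{eq:P1}\\
\sup_{t\le\tau}\|\Phi(t)\|_{H^{-r}}\le C\lambda^{1-r},\qquad\sup_{t\le\tau}\|L^\dagger\Phi(t)\|_{L^2}\le C\lambda^{-N},\label{eq:P2}\\
\|\Phi(\tau)\|_{H^{-r}}\le\begin{cases}C\lambda^{-r-1/48}&\text{in the $2$-resonant case},\\ C\lambda^{-N}&\text{in the $4$-resonant case}.\end{cases}\label{eq:P3}
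\end{gather}
The constants $c,C>0$ do not depend on $\lambda$.
\end{theorem}

By \eqref{eq:duality}, the theorem implies that solutions of $LZ=0$ lose at least $1/48$ of a derivative in the first case, and infinitely many in the second.

To prove it we first derive the equation for the amplitude of the packet. Let $(x_*,\xi_*)$ be the resonant point. We write $w_*,n_*,\rho_*,m_*,B_*$ for values at $(t,x)=(0,x_*)$, and $Q=\xi_*\cdot B_*w_*\ne0$. In particular $w_*\neq0$. The scales are
\[
\eta=\lambda^{-1/12},\qquad\delta=\eta^6=\lambda^{-1/2},\qquad
\tau=\begin{cases}\eta^{1/8}&\text{in the $2$-resonant case},\\ \eta^{3/10}&\text{in the $4$-resonant case}.\end{cases}
\]
Let $X(t,y)$ be the flow of $v$. We use $(t,y)$ as coordinates, so that $D_v=\partial_t$; the symbol $\nabla$ still refers to $x$. For $y$ near $x_*$ define the phase
\[
S=k\cdot(y-x_*),\qquad k=\xi_*\pm\eta\,w_*/|w_*|^2,
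\]
with a sign to be chosen, and put $\xi=\nabla S$ and $a=\xi\cdot w$. Then
\[
D_vS=0,\qquad D_uS=-a,\qquad\partial_t\xi=-B^T\xi .
\]
Also $a=k\cdot W$ with $W=(D_yX)^{-1}w$, and $\partial_t^jW=(D_yX)^{-1}\mathcal L^jw$. Hence Taylor's formula gives
\begin{equation}\label{eq:a}
a(t,x_*)=\pm\eta\,(1+O(t))+\sum_{j=2}^3\frac{t^j}{j!}\,\xi_*\cdot w^{(j)}(x_*)+O(t^4).
\end{equation}
For $t\le\tau$ and $|y-x_*|\le\delta$ we have $a\to0$ and $|\xi|\to1$ as $\lambda\to\infty$. We may thus assume $|\xi|^2-\mu a^2\ge1/2$ there.

We look for $\Phi$ in the form
\begin{equation}\label{eq:ansatz}
\Phi=\delta^{-3/2}e^{i\lambda S}(\alpha,\beta,\varphi,i\lambda\psi),\qquad\Gamma=(\alpha,\beta),\quad\Psi=(\varphi,\psi).
\end{equation}
Remove the factor $\delta^{-3/2}e^{i\lambda S}$ from $L^\dagger\Phi$, and divide the first, second and fourth components by $i\lambda$. The first two components and the last two become, respectively,
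\begin{equation}\label{eq:residual}
R_1=\cA\Gamma+\cB\Psi+\lambda^{-1}\cP_1\Gamma,\qquad
R_2=\partial_t\Psi+\cC\Psi+\cD\Gamma+\lambda^{-1}\cP_2(\Gamma,\Psi).
\end{equation}
Here $\cP_1,\cP_2$ are first order differential operators in $(t,y)$ with smooth coefficients independent of $\lambda$, and
\begin{gather*}
\cA\Gamma=(\xi\cdot\beta-\mu a\alpha,\ \alpha\xi-a\beta),\qquad\cB\Psi=(0,\psi),\\
\cC\Psi=\big(0,\ n\varphi\xi-(B^T+\gamma)\psi\big),\qquad\cD\Gamma=(\rho^{-1}w\cdot\beta,\ 0).
\end{gather*}
The solution of $\cA\Gamma=(f,g)$ is
\[
\alpha=\frac{af+\xi\cdot g}{|\xi|^2-\mu a^2},\qquad\beta=\frac{\alpha\xi-g}{a}.
\]
So $a\cA^{-1}$ is smooth, uniformly in $\lambda$, and so is $aM$, where $M=\cD\cA^{-1}\cB-\cC$. If we drop the terms in $\lambda^{-1}$ and eliminate $\Gamma$, the equations $R_1=R_2=0$ become $\partial_t\Psi=M\Psi$, that is,
\begin{equation}\label{eq:ode}
\varphi'=-\frac{w\cdot\psi}{\rho a}+\frac{\xi\cdot\psi}{\rho(|\xi|^2-\mu a^2)},\qquad\psi'=(B^T+\gamma)\psi-n\varphi\xi .
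\end{equation}

\begin{lemma}\label{lem:ode}
Consider \eqref{eq:ode} along $y=x_*$. For one choice of the sign in $k$ and all small $\eta$, we have $|a|\ge\eta/2$ on $[0,\tau]$, and there is $\sigma=\sigma(\eta)\ge0$ such that every solution satisfies
\begin{equation}\label{eq:propagator}
|\Psi(t)|\le C\eta^{-1}e^{\sigma(t_1-t)}|\Psi(t_1)|,\qquad0\le t\le t_1\le\tau .
\end{equation}
There is a real solution $\Psi^*=(\varphi^*,\psi^*)$ with $\varphi^*(0)=1$ and $|\Psi^*(t)|\le Ce^{-\sigma t}$. In the $2$-resonant case $\sigma=0$, $\psi^*(\tau)=0$ and $|\varphi^*(\tau)|\le C\eta^{1/4}$. In the $4$-resonant case $\sigma\tau\ge c\eta^{-1/30}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
We write $\psi=p\xi+\zeta$, where $p\in\mathbb R$ and $\zeta\in\mathbb R^3$ solve
\begin{equation}\label{eq:lift}
\varphi'=-\frac{w\cdot\zeta}{\rho a}+l(p,\zeta),\qquad p'=\gamma p-n\varphi,\qquad\zeta'=(B^T+\gamma)\zeta+2pB^T\xi .
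\end{equation}
The linear form
\[
l(p,\zeta)=-\frac p\rho+\frac{\xi\cdot(p\xi+\zeta)}{\rho(|\xi|^2-\mu a^2)}
\]
has bounded coefficients. Since $\xi'=-B^T\xi$ and $w\cdot\xi=a$, every solution of \eqref{eq:lift} gives a solution of \eqref{eq:ode}. Conversely, every solution of \eqref{eq:ode} arises in this way, with $p(t_1)=0$ and $\zeta(t_1)=\psi(t_1)$.

\smallskip\noindent\emph{The $2$-resonant case.} Choose the sign of $\xi_*\cdot w^{(2)}(x_*)$. By \eqref{eq:a}, $a$ has constant sign on $[0,\tau]$, $|a|\ge\eta/2$, and $|a|$ is comparable to $\eta+t^2$. With $\ell=\log(1/\eta)$ we therefore have
\[
\int_0^\tau\frac{dt}{|a|}\le C\eta^{-1/2},\qquad\int_0^\tau\frac{t\,dt}{|a|}\le C\ell .
\]
Let $p(t_1)=0$, and let $|\cdot|_\infty$ denote the maximum over $[0,t_1]$. From \eqref{eq:lift} and Gr\"onwall's inequality,
\begin{gather*}
|p|_\infty\le C\int_0^{t_1}|\varphi|\,dt,\qquad|\zeta|_\infty\le C\big(|\zeta(t_1)|+\tau|p|_\infty\big),\\
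|\varphi(t)-\varphi(t_1)|\le C|\zeta|_\infty\int_t^\tau\frac{dt'}{|a|}+C\tau|p|_\infty .
\end{gather*}
Integrating the last bound in $t$ gives
\begin{equation}\label{eq:phiint}
\int_0^{t_1}|\varphi-\varphi(t_1)|\,dt\le C\big(\ell|\zeta|_\infty+\tau^2|p|_\infty\big).
\end{equation}
Since $\tau\ell\to0$ and $\tau^2\eta^{-1/2}=\eta^{-1/4}$, these inequalities combine into
\begin{equation}\label{eq:three}
\begin{gathered}
|p|_\infty\le C\big(\tau|\varphi(t_1)|+\ell|\zeta(t_1)|\big),\qquad|\zeta|_\infty\le C\big(\tau^2|\varphi(t_1)|+|\zeta(t_1)|\big),\\
|\varphi|_\infty\le C\big(\eta^{-1/4}|\varphi(t_1)|+\eta^{-1/2}|\zeta(t_1)|\big).
\end{gathered}
\end{equation}
This proves \eqref{eq:propagator} with $\sigma=0$.

Now take $(\varphi,p,\zeta)(\tau)=(1,0,0)$. By \eqref{eq:phiint} and \eqref{eq:three} we have $\int_0^\tau|\varphi-1|\,dt\le C\ell\tau^2$. The coefficients $n,\rho,w,B,\xi$ differ from their starred values by $O(\tau)$. Integrating the three equations in turn, we find
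\begin{gather*}
p(t)=n_*(\tau-t)+O(\ell\tau^2),\qquad\zeta(t)=-n_*(\tau-t)^2B_*^T\xi_*+O(\ell\tau^3),\\
\varphi(0)=-m_*Q\int_0^\tau\frac{(\tau-t)^2}{a}\,dt+O(\ell\eta^{-1/8}).
\end{gather*}
The integrand has one sign, and the interval $[0,\eta^{1/2}]$ contributes at least $c\eta^{-1/4}$ in absolute value. Hence $|\varphi(0)|\ge c\eta^{-1/4}$. Dividing the solution by $\varphi(0)$ and using \eqref{eq:three}, we obtain $\Psi^*$.

\smallskip\noindent\emph{The $4$-resonant case.} Choose the sign opposite to that of $Q$, and put $\varepsilon=\eta^{1/3}$, so that $\tau=\varepsilon^{9/10}$. By \eqref{eq:a},
\[
a=-\operatorname{sgn}(Q)\,\varepsilon^3\big(1+O(t+\varepsilon^{-3}t^4)\big),
\]
and the error tends to zero uniformly on $[0,\tau]$. In the variables $z=(z_1,z_2,z_3)=(\varphi,p/\varepsilon,\zeta/\varepsilon^2)$, the system \eqref{eq:lift} reads $z'=\varepsilon^{-1}Hz+E(t)z$, with
\[
Hz=\big(\operatorname{sgn}(Q)\rho_*^{-1}w_*\cdot z_3,\ -n_*z_1,\ 2z_2B_*^T\xi_*\big),\qquad|E(t)|\le C\big(1+\varepsilon^{-1}t+\varepsilon^{-4}t^4\big).
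\]
Thus $\int_0^\tau|E|\,dt\le C\varepsilon^{1/2}$.

The constant $5\times5$ matrix $H$ has the two-dimensional kernel $\{z_1=z_2=w_*\cdot z_3=0\}$. Its other eigenvalues are the cube roots of $-2m_*|Q|$, namely $-\sigma_0$ and $\sigma_0e^{\pm i\pi/3}$ with $\sigma_0=(2m_*|Q|)^{1/3}$. So $H$ is diagonalizable, and $|e^{-tH/\varepsilon}|\le Ce^{\sigma t}$ for $t\ge0$, where $\sigma=\sigma_0/\varepsilon$. Duhamel's formula and Gr\"onwall's inequality give $|z(t)|\le Ce^{\sigma(t_1-t)}|z(t_1)|$. Returning to $\Psi$ costs a factor $\varepsilon^{-2}\le\eta^{-1}$, which proves \eqref{eq:propagator}.

Let $z^*$ be the eigenvector for $-\sigma_0$ with $z_1^*=1$. By Duhamel's formula again, the solution with $z(\tau)=e^{-\sigma\tau}z^*$ satisfies $e^{\sigma t}z(t)=z^*+O(\varepsilon^{1/2})$. Dividing by $z_1(0)$ gives $\Psi^*$. Finally, $\sigma\tau=\sigma_0\eta^{-1/30}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packet}]
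On the tube $\{0\le t\le\tau,\ |y-x_*|\le\delta\}$ we have $|a|\ge\eta/4$. Let $\cK^j$ be the class of families of smooth functions of $(t,y)$, with $0\le t\le\tau$, that are supported in this tube and satisfy
\[
|\partial_{t,y}^If|\le C_I\,\eta^j\delta^{-|I|}e^{-\sigma t}\qquad\text{for every multi-index }I .
\]
Smooth coefficients preserve $\cK^j$. Since $\lambda^{-1}\delta^{-1}=\eta^6$, the operators $\lambda^{-1}\cP_i$ map $\cK^j$ into $\cK^{j+6}$. The derivatives of order $i$ of $\cA^{-1}$ and $M$ are $O(\eta^{-1-i})$, so these matrices map $\cK^j$ into $\cK^{j-1}$.

Let $M_0(t)=M(t,x_*)$. Then $|M-M_0|\le C\delta\eta^{-2}=C\eta^4$ on the tube, and $\eta^{-1-i}\le\eta^4\delta^{-i}$ for $i\ge1$. Hence $M-M_0$ maps $\cK^j$ into $\cK^{j+4}$. Lastly, if $f\in\cK^j$, the solution of
\[
\partial_t\Psi-M_0\Psi=f,\qquad\Psi|_{t=\tau}=0
\]
belongs to $\cK^{j-1}$. Indeed, \eqref{eq:propagator} bounds $\Psi$ and its $y$-derivatives, and the equation then bounds its $t$-derivatives.

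Fix a real function $\chi\not\equiv0$ in $C_c^\infty(\{|y|<1\})$, and start from
\[
\Psi^0=\chi\big((y-x_*)/\delta\big)\Psi^*(t)\in\cK^0,\qquad\Gamma^0=-\cA^{-1}\cB\Psi^0\in\cK^{-1}.
\]
The residuals \eqref{eq:residual} of this pair are $\lambda^{-1}\cP_1\Gamma^0$ and $(M_0-M)\Psi^0+\lambda^{-1}\cP_2(\Gamma^0,\Psi^0)$. Both lie in $\cK^4$.

Suppose that a pair has residuals $R_1,R_2\in\cK^j$. We add to it the correction $(\tilde\Gamma,\tilde\Psi)$ defined by
\[
\partial_t\tilde\Psi-M_0\tilde\Psi=\cD\cA^{-1}R_1-R_2,\qquad\tilde\Psi|_{t=\tau}=0,\qquad\tilde\Gamma=-\cA^{-1}(R_1+\cB\tilde\Psi).
\]
Then $\tilde\Psi\in\cK^{j-2}$ and $\tilde\Gamma\in\cK^{j-3}$. The new residuals are
\[
\lambda^{-1}\cP_1\tilde\Gamma\qquad\text{and}\qquad(M_0-M)\tilde\Psi+\lambda^{-1}\cP_2(\tilde\Gamma,\tilde\Psi),
\]
and they lie in $\cK^{j+2}$. After finitely many steps we reach a pair with residuals in $\cK^{12(N+1)}$ and with
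\begin{equation}\label{eq:close}
\Gamma-\Gamma^0\in\cK^1,\qquad\Psi-\Psi^0\in\cK^2,\qquad\Psi|_{t=\tau}=\Psi^0|_{t=\tau}.
\end{equation}
Define $\Phi$ by \eqref{eq:ansatz}. The second bound in \eqref{eq:P2} follows at once.

For $f\in\cK^0$ and $r\ge0$ we have
\begin{equation}\label{eq:negative}
\|\delta^{-3/2}e^{i\lambda S}f(t)\|_{H^{-r}}\le C\lambda^{-r}e^{-\sigma t}.
\end{equation}
For integer $r$, pair with a test function and integrate by parts using $e^{i\lambda S}=(i\lambda|\xi|^2)^{-1}\xi\cdot\nabla e^{i\lambda S}$. Each step gains $\lambda^{-1}$ if the derivative falls on the test function, and $(\lambda\delta)^{-1}=\lambda^{-1/2}$ otherwise. We stop when the test function has received $r$ derivatives, or after $2r$ steps. Other values of $r$ follow by interpolation. Only the bounds on $f$ at the time $t$ are used.

Estimate \eqref{eq:negative} gives the first bound in \eqref{eq:P2}. In the $4$-resonant case it also gives \eqref{eq:P3}, because $e^{-\sigma\tau}$ is smaller than every power of $\lambda^{-1}$. In the $2$-resonant case $\psi^*(\tau)=0$, so by \eqref{eq:close} both $\psi$ and $\Gamma^0$ vanish at $t=\tau$. The remaining amplitudes are $\Gamma-\Gamma^0\in\cK^1$ and $\varphi^*(\tau)\chi$. Thus \eqref{eq:negative} yields \eqref{eq:P3}, with the gain $\eta^{1/4}=\lambda^{-1/48}$.

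Finally, let
\[
f_\lambda(x)=\delta^{-3/2}\chi\big((x-x_*)/\delta\big)\cos\big(\lambda k\cdot(x-x_*)\big).
\]
Then $\|f_\lambda\|_{H^r}\le C\lambda^r$. Since $\varphi^*(0)=1$ and $\lambda\delta\to\infty$,
\[
\operatorname{Re}\langle f_\lambda,\Phi_n(0)\rangle=\int\chi(y)^2\cos^2(\lambda\delta\,k\cdot y)\,dy+O(\eta^2)\longrightarrow\frac12\int\chi^2\,dy .
\]
This proves \eqref{eq:P1}.
\end{proof}

\section{The nonlinear equations}

A solution of class $H^r$, $r\ge3$, is a function $U\in L^\infty(0,T;H^r)$ that satisfies \eqref{eq:DG} for some $T>0$. It is Lipschitz in time with values in $H^{r-1}$, so its initial value is well defined. We do not assume that such solutions are unique.

\subsection{Generic non-existence of solutions in Sobolev spaces}
Let $s_1,s_2\ge s$, and let $\mathcal X$ be the Banach space of data
\[
(h_0,u_0,n_0,v_0)\in H^{s_1}\times H^{s_1}\times H^s\times H^{s_2}.
\]
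When $\mu=0$ we omit $h_0$ and require $\dv u_0=0$. Let $\mathcal X_+$ be the open subset on which $n_0>0$.

\begin{theorem}[\bf Generic non-existence]\label{thm:main}
Let $\mu\ge0$ and $s\ge1000$.
\begin{enumerate}
\item[(i)] The data that have a solution of class $H^{s-1/50}$ form a meagre subset of $\mathcal X_+$.
\item[(ii)] The set $\cO\cap\mathcal X$ is open, and its closure contains every equilibrium. The data in this set that have a solution of class $H^{s-s/400}$ form a meagre subset of it.
\end{enumerate}
\end{theorem}

By Baire's theorem, the data without a solution are dense in the respective open sets. Part (ii) rules out any prescribed loss of $\ell$ derivatives as soon as $s\ge\max\{1000,400\ell\}$.

The proof compares a hypothetical solution $U$ with a smooth function $\bar U$ to which Theorem~\ref{thm:packet} applies. Write \eqref{eq:DG} as $\mathcal E(U)=0$, let $L$ be the linearization at $\bar U$, and put $Z=U-\bar U$. Then $LZ=-\mathcal E(\bar U)-\cN(Z)$, where
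\[
\cN(Z)=\big(\mu Z_u\cdot\nabla Z_h,\ Z_u\cdot\nabla Z_u-\cR(Z),\ \dv(Z_nZ_v),\ Z_v\cdot\nabla Z_v\big)
\]
and $\cR(Z)$ is the quadratic Taylor remainder of $ne^{-\mu h}(v-u)$. Suppose that the datum of $U$ is obtained from that of $\bar U$ by adding $\epsilon f_\lambda$ to the particle density, with $\epsilon>0$. Integrating \eqref{eq:duality} and using \eqref{eq:P1}, we get
\begin{equation}\label{eq:test}
c\,\epsilon\le|\langle JZ(\tau),\Phi(\tau)\rangle|+\int_0^\tau\Big(|\langle\mathcal E(\bar U),\Phi\rangle|+|\langle\cN(Z),\Phi\rangle|+|\langle Z,L^\dagger\Phi\rangle|\Big)\,dt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first sentence of (ii) follows from Proposition~\ref{prop:data}. Let $r=s-1/50$ in case (i), and $r=s-s/400$ in case (ii). For an integer $j\ge1$, let $E_j$ be the set of data in $\mathcal X$ that have a solution on $[0,1/j]$ with $\sup_t\|U(t)\|_{H^r}\le j$. Such solutions are uniformly Lipschitz with values in $H^{r-1}$, so by the Arzel\`a--Ascoli theorem they form a precompact subset of $C([0,1/j];H^{r-1})$. Limits are again solutions with the same bound, and hence $E_j$ is closed. It is enough to show that $E_j$ contains no ball of $\mathcal X_+$ in case (i), and no ball of $\cO\cap\mathcal X$ in case (ii).

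Assume that it contains one. Smooth data are dense in $\mathcal X$. So by Proposition~\ref{prop:data} in case (i), and by the definition of $\cO$ in case (ii), this open ball contains a smooth datum $\bar U_0$ with a $2$-resonant, respectively $4$-resonant, point. Let $K=\lfloor s/2\rfloor$ and
\[
\bar U(t)=\sum_{i<K}\frac{t^i}{i!}F_i(\bar U_0).
\]
Apply Theorem~\ref{thm:packet} to $\bar U$ with $N=s+1$. By \eqref{eq:P1} there is $\epsilon_0>0$ such that the datum $U_0$, obtained by adding $\epsilon_0\lambda^{-s}f_\lambda$ to the particle density of $\bar U_0$, lies in the ball for all large $\lambda$. Let $U$ be a solution given by the definition of $E_j$. For large $\lambda$ we have $\tau<1/j$, and $Z=U-\bar U$ is bounded in $H^r$ uniformly in $\lambda$.

We claim that $Z$ is small in $H^3$ on $[0,\tau]$. Since $K+4\le r$, \eqref{eq:Fi} shows that $U\in C^K([0,1/j];H^3)$, with a bound independent of $\lambda$. For $i<K$ the maps $F_i:H^{K+2}\to H^3$ are Lipschitz on bounded sets. Taylor's formula therefore gives, for $t\le\tau$,
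\[
\|Z(t)\|_{H^3}\le C\|U_0-\bar U_0\|_{H^{K+2}}+Ct^K\le C\big(\lambda^{K+2-s}+\lambda^{-K/96}\big)\le C\lambda^{-K/96}.
\]
Every term of $\cN(Z)$ is at least quadratic in $Z$ and contains at most one derivative. The standard product estimate
\[
\|fg\|_{H^{r-1}}\le C\big(\|f\|_{L^\infty}\|g\|_{H^{r-1}}+\|f\|_{H^{r-1}}\|g\|_{L^\infty}\big)
\]
and the bound on $Z$ in $H^r$ then yield $\|\cN(Z)\|_{H^{r-1}}\le C\|Z\|_{H^3}$. By \eqref{eq:P2},
\[
|\langle\cN(Z),\Phi\rangle|\le C\lambda^{2-r-K/96}.
\]
The function $\mathcal E(\bar U)$ is smooth and independent of $\lambda$, so by \eqref{eq:P2} its pairing with $\Phi$ is $O(\lambda^{-s-1})$. The same bound holds for $\langle Z,L^\dagger\Phi\rangle$. Thus \eqref{eq:test} becomes
\[
c\,\epsilon_0\lambda^{-s}\le C\|\Phi(\tau)\|_{H^{-r}}+C\lambda^{2-r-K/96}+C\lambda^{-s-1}.
\]
The first term on the right is $o(\lambda^{-s})$ by \eqref{eq:P3}; in case (i) this is because $1/48>1/50$. So is the second, because for $s\ge1000$
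\[
\frac K{96}-2\ge\frac{s-2}{192}-2>\frac s{400}\ge s-r .
\]
Letting $\lambda\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}[\bf Vanishing viscosity]
Add a term $\nu\rho^{-1}\Delta u$ to the equation for $u$. A sequence of solutions with a common datum and $\nu\to0$, bounded in $L^\infty(0,T;H^{s-1/50})$, has a subsequence that converges to a solution of \eqref{eq:DG}, by the compactness argument used above. Hence for a generic datum in $\mathcal X_+$ there is no such sequence, for any $T>0$. In particular, the Sobolev theory of the pressureless Euler--Navier--Stokes system cannot be made uniform in the viscosity.
\end{remark}

\subsection{Hadamard ill-posedness near the equilibria}
By Theorem~\ref{thm:gevrey} and Proposition~\ref{prop:data}, there are smooth solutions that start in $\cO$ and arbitrarily close to any equilibrium. They are unstable at every level of Sobolev regularity.

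\begin{theorem}[\bf Failure of H\"older dependence]\label{thm:hadamard}
Let $\bar U$ be a smooth solution on $[0,T]$ with datum $\bar U_0\in\cO$. Let $q\ge0$, $C_0>0$ and $1/2<\vartheta\le1$. Then there are smooth data $U_0$, arbitrarily close to $\bar U_0$ in $C^\infty$, for which no solution $U\in L^\infty(0,T;H^3)$ satisfies
\begin{equation}\label{eq:holder}
\sup_{t\le T}\|U(t)-\bar U(t)\|_{H^2}\le C_0\|U_0-\bar U_0\|_{H^q}^{\vartheta}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Take any $R$ with $2\vartheta(R-q)>R+1$, and apply Theorem~\ref{thm:packet} to $\bar U$ with $N=R+1$. Let $U_0$ be obtained by adding $\lambda^{-R}f_\lambda$ to the particle density of $\bar U_0$. If \eqref{eq:holder} holds, then $\|Z\|_{H^2}\le C\lambda^{-\vartheta(R-q)}$, and so
\[
\|\cN(Z)\|_{L^2}\le C\|Z\|_{H^2}^2\le C\lambda^{-2\vartheta(R-q)}.
\]
Now $\mathcal E(\bar U)=0$, and \eqref{eq:test}, \eqref{eq:P2} and \eqref{eq:P3} give
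\[
c\lambda^{-R}\le C\lambda^{-R-1}+C\lambda^{1-2\vartheta(R-q)}.
\]
This is false for large $\lambda$. Since $U_0\to\bar U_0$ in $H^{R-1}$ and $R$ may be taken arbitrarily large, the theorem follows.
\end{proof}

\appendix
\section{On the existence of resonant data}\label{app}

We prove Proposition~\ref{prop:data}. Call $(x_*,\xi_*)$ a \emph{good zero} of four vector fields $b_0,\dots,b_3$ if two conditions hold. First, the four functions $\xi\cdot b_j(x)$ on $\TT^3\times\mathbb S^2$ vanish there and have independent differentials. Second, $b_0(x_*)$ and $b_1(x_*)$ are independent. A good zero persists, with a small displacement, under $C^1$-small perturbations of the fields. It is unaffected by an invertible triangular change $b_j\mapsto\sum_{i\le j}c_{ij}b_i$ with constant coefficients.

\begin{lemma}\label{lem:example}
Every equilibrium is a limit in $C^\infty$ of trigonometric polynomial data for which $w^{(0)},\dots,w^{(3)}$ have a good zero at which $Q\ne0$.
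\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:example}]
By Galilean invariance, adding the same constant vector to $u_0$ and $v_0$ changes neither $w^{(j)}$ nor $Q$. We may therefore take the equilibrium to be $(h_e,0,n_e,0)$, with mass ratio $m_e$.

\smallskip\noindent\emph{The case $\mu>0$.} Take the datum $(h_e+\epsilon h_1,\epsilon u_1,n_e,\epsilon v_1)$ with
\[
h_1=\sin x_3+\cos2x_1,\qquad u_1=-\cos x_1\sin x_2\,e_1,\qquad v_1=u_1+e_2 .
\]
As $\epsilon\to0$, the fields $\epsilon^{-1}w^{(j)}$ converge in $C^1$ to the derivatives $\partial_t^jw(0)$ computed from the linear system
\[
\mu\partial_th=-\dv u,\qquad\partial_tu=-\nabla h+m_ew,\qquad\partial_tv=-w .
\]
This system gives $(\partial_t+1+m_e)w=\nabla h$ and $\mu\partial_t^2h=\Delta h-m_e\dv w$. Up to a triangular change, the limiting fields are thus $w$, $\nabla h$, $\nabla\dv u$ and $\nabla(\Delta h-m_e\dv w)$ at $t=0$. Explicitly, they are
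\[
e_2,\qquad(-2\sin2x_1,0,\cos x_3),\qquad\nabla(\sin x_1\sin x_2),\qquad(8\sin2x_1,0,-\cos x_3).
\]
At $(x,\xi)=(0,e_1)$ their products with $\xi$ vanish and have the independent differentials
\[
d\xi_2,\qquad d\xi_3-4\,dx_1,\qquad dx_2,\qquad16\,dx_1-d\xi_3 .
\]
The first two fields equal $e_2$ and $e_3$ there, so this is a good zero. At this point $\epsilon^{-2}Q=e_1\cdot\partial_2v_1(0)=-1$. The conclusion follows for all small $\epsilon>0$.

\smallskip\noindent\emph{The case $\mu=0$.} Let $\mathbb P$ be the Leray projector. Take
\[
u_0=0,\qquad n_0=n_e+\epsilon'\cos x_3,\qquad v_0=\epsilon b,
\]
where
\[
b=b_s+\nabla\big((1+\sin x_1)\sin x_2\big),\qquad b_s=\mathbb Pb=e_2+\cos x_1\,e_3 .
\]
The linearization at the steady state $(u,n,v)=(0,n_0,0)$ gives $\partial_tw=-w-\mathcal Tw$, where $\mathcal Tf=\mathbb P(n_0f)$. Hence, for fixed $\epsilon'$, the fields $\epsilon^{-1}w^{(j)}$ converge in $C^1$ to $(-1-\mathcal T)^jb$ as $\epsilon\to0$.

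On divergence-free fields $\mathcal T-n_e=\epsilon'\mathcal V$, with $\mathcal Vf=\mathbb P(\cos x_3\,f)$. Up to a triangular change, the limiting fields are therefore $b$, $\mathcal Tb$, $\mathcal V\mathcal Tb$ and $\mathcal V^2\mathcal Tb$. As $\epsilon'\to0$ we have $\mathcal Tb\to n_eb_s$. It is thus enough to consider $b$, $b_s$, $\mathcal Vb_s$ and $\mathcal V^2b_s$. Solving for the pressure twice, we find
\begin{align*}
\mathcal Vb_s&=\big(\tfrac12\sin x_1\sin x_3,\ \cos x_3,\ \tfrac12\cos x_1\cos x_3\big),\\
\mathcal V^2b_s&=\big(\tfrac3{10}\sin x_1\sin2x_3,\ \cos^2x_3,\ (\tfrac14+\tfrac3{20}\cos2x_3)\cos x_1\big).
\end{align*}
At $x=(0,0,\pi/2)$, $\xi=e_1$, the products of the four fields with $\xi$ vanish and have the independent differentials
\[
dx_2+2\,d\xi_2+d\xi_3,\qquad d\xi_2+d\xi_3,\qquad\tfrac12\,dx_1,\qquad\tfrac1{10}\,d\xi_3 .
\]
There $b=2e_2+e_3$ and $b_s=e_2+e_3$ are independent, and $\epsilon^{-2}Q=e_1\cdot(b\cdot\nabla)b=2$. The conclusion follows by taking first $\epsilon'$ and then $\epsilon$ small and positive.
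\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
The second assertion is contained in Lemma~\ref{lem:example}. For the first, let $\tilde U_0$ be one of the data of that lemma. Since $G$ is a submersion at the good zero, there is a nearby point $(x_0,\xi_0)$ at which $G=(0,0,g,0)$ with $g\ne0$. We may take it so close that $Q\ne0$ there, and that $w^{(0)}(x_0)$ and $w^{(1)}(x_0)$ are independent. For any smooth datum $U_0$ define
\[
\Pi(U_0)=\det\big(w^{(0)},w^{(1)},w^{(2)}\big)(x_0)\;\det\big(w^{(0)},w^{(1)},(w^{(0)}\cdot\nabla)v_0\big)(x_0).
\]
Then $\Pi(\tilde U_0)\ne0$. Conversely, if $\Pi(U_0)\ne0$, then $x_0$ and the unit vector along $w^{(0)}\times w^{(1)}(x_0)$ form a $2$-resonant point of $U_0$.

Given a smooth datum $U_0$, consider the function $z\mapsto\Pi\big(U_0+z(\tilde U_0-U_0)\big)$. If $\mu=0$ it is a polynomial in $z$. If $\mu>0$ it is a polynomial in $z$ and in the exponential of a multiple of $z$. In both cases it is real analytic on $\mathbb R$ and does not vanish at $z=1$. It is therefore nonzero for all small $z\ne0$, which proves the proposition.
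\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} A.~Baradat, L.~Ertzbischoff and D.~Han-Kwan, \emph{Multiphasic formulation of Vlasov equations and applications}, arXiv:2609.12659.

\bibitem{BD} C.~Baranger and L.~Desvillettes, \emph{Coupling Euler and Vlasov equations in the context of sprays: the local-in-time, classical solutions}, J. Hyperbolic Differ. Equ. 3 (2006), 1--26.

\bibitem{CJ} Y.-P.~Choi and J.~Jung, \emph{On the Cauchy problem for the pressureless Euler--Navier--Stokes system in the whole space}, arXiv:2008.00467.

\bibitem{CK} Y.-P.~Choi and B.~Kwon, \emph{The Cauchy problem for the pressureless Euler/isentropic Navier--Stokes equations}, J. Differential Equations 261 (2016), 654--711.

\bibitem{Danchin} R.~Danchin, \emph{An elementary approach to the pressureless Euler--Navier--Stokes system}, arXiv:2602.06821.

\bibitem{FT} C.~Foias and R.~Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. 87 (1989), 359--369.

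\bibitem{FV} S.~Friedlander and M.~M.~Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. 66 (1991), 2204--2206.

\bibitem{GG} M.~Ghisi and M.~Gobbino, \emph{Residual pathologies}, arXiv:1908.09496.

\bibitem{HP} T.~P.~Heinemann and M.~E.~Pessah, \emph{On the ultraviolet catastrophe of the acoustic resonant drag instability}, arXiv:2612.06415.

\bibitem{HS} P.~F.~Hopkins and J.~Squire, \emph{The resonant drag instability (RDI): acoustic modes}, Mon. Not. R. Astron. Soc. 480 (2018), 2813--2838.

\bibitem{IP} V.~Ya.~Ivrii and V.~M.~Petkov, \emph{Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed}, Russian Math. Surveys 29 (1974), no.~5, 1--70.

\bibitem{JO} I.-J.~Jeong and S.-J.~Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE 8 (2022), Paper No.~15.

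\bibitem{KKSD} M.~H.~Kasbaoui, D.~L.~Koch, G.~Subramanian and O.~Desjardins, \emph{Preferential concentration driven instability of sheared gas--solid suspensions}, J. Fluid Mech. 770 (2015), 85--123.

\bibitem{LP} G.~Laibe and D.~J.~Price, \emph{Dusty gas with one fluid}, arXiv:1402.5248.

\bibitem{Lemarie} V.~Lemari\'e, \emph{The pressureless Euler--Navier--Stokes system}, arXiv:2505.17577.

\bibitem{LNT} N.~Lerner, T.~Nguyen and B.~Texier, \emph{The onset of instability in first-order systems}, J. Eur. Math. Soc. 20 (2018), 1303--1373.

\bibitem{LO} C.~D.~Levermore and M.~Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations 133 (1997), 321--339.

\bibitem{LWZ} H.-L.~Li, Y.~Wang and Y.~Zhang, \emph{Non-existence of classical solutions to a two-phase flow model with vacuum}, arXiv:2402.02531.

\bibitem{LH} A.~Lifschitz and E.~Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A 3 (1991), 2644--2651.

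\bibitem{Marble} F.~E.~Marble, \emph{Dynamics of dusty gases}, Annu. Rev. Fluid Mech. 2 (1970), 397--446.

\bibitem{Metivier} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368 (2005), 337--356.

\bibitem{Saffman} P.~G.~Saffman, \emph{On the stability of laminar flow of a dusty gas}, J. Fluid Mech. 13 (1962), 120--128.

\bibitem{SH} J.~Squire and P.~F.~Hopkins, \emph{Resonant drag instability of grains streaming in fluids}, Astrophys. J. Lett. 856 (2018), L15.

\bibitem{YG} A.~N.~Youdin and J.~Goodman, \emph{Streaming instabilities in protoplanetary disks}, Astrophys. J. 620 (2005), 459--469.

\end{thebibliography}

\end{document}
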